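\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amstext,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\f}{\mathcal{F}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\tf}{\mathcal{T}}
\newcommand{\pn}{\mathcal{P}([n])}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On a Conjecture of Kahn and Kalai on Isoperimetry Below the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be an increasing family of subsets of $[n]$ with threshold $p_c$, and fix $C>0$. Kahn and Kalai showed that at some $p\le p_c$ with $p_c/p=O(n^{1/C})$, the $p$-biased edge boundary of $\f$ is nearly minimal, in the sense that $pI^p[\f]\le C\mu_p(\f)\ln(1/\mu_p(\f))$. In their 2007 paper on expectation thresholds, they conjectured that one can always take $p_c/p=O(\log n)$.

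In this paper, we disprove the conjecture for every $C$, and we show that the correct bound is $\Theta(n^{1/(C+1)})$. When $p_c\to0$ and $np_c\to\infty$, we determine the largest possible ratio asymptotically: it is $(1+o(1))(\lambda_Cnp_c)^{1/(C+1)}$, for an explicit constant $\lambda_C$. We build on the comparison with lexicographic families that Ellis, Keller and Lifshitz derived from the Kruskal--Katona theorem, and on a converse to it.

In addition, we show that the conjecture fails by a polynomial factor even for monotone graph properties.
\end{abstract}

\maketitle

\section{Introduction}

Threshold phenomena are closely tied to discrete isoperimetry. The rate at which the probability of an increasing event grows with the density $p$ is the size of its edge boundary, so an isoperimetric inequality limits how slowly this probability can change. Events for which such an inequality is nearly tight tend to have a simple structure. It is therefore useful to know how far below its threshold one must go before an arbitrary increasing event becomes nearly tight. This paper answers that question.

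\subsection{The biased edge isoperimetric inequality, and lexicographic families}

A family $\f\subset\pn$ is \emph{increasing} if it is closed under taking supersets. We always assume that $\f\ne\emptyset$ and $\f\ne\pn$. For $0<p<1$, let $\mu_p(S)=p^{|S|}(1-p)^{n-|S|}$. The \emph{threshold} $p_c=p_c(\f)$ is defined by $\mu_{p_c}(\f)=1/2$. The edge boundary of $\f$ is measured by its \emph{total influence}
\[
I^p[\f]=\sum_{i=1}^n\Pr_{S\sim\mu_p}\big[\,|\f\cap\{S,S\Delta\{i\}\}|=1\,\big].
\]
The Margulis--Russo lemma \cite{Margulis,Russo} states that $\frac{d}{dp}\mu_p(\f)=I^p[\f]$, and the biased edge isoperimetric inequality (see \cite{KK}) states that
\begin{equation}\label{eq:iso}
pI^p[\f]\ge\mu_p(\f)\log_p\mu_p(\f).
\end{equation}

Ellis, Keller and Lifshitz \cite{EKL} found the exact form of (\ref{eq:iso}). Using the Kruskal--Katona theorem \cite{Katona,Kruskal}, they proved that if the measure of $\f$ is at most that of an initial segment of the lexicographic ordering at one value of $p$, then the same is true at all smaller values. Differentiating, they deduced that lexicographic families have the smallest influence. (See \cite{CLL} for recent related comparisons.) We need their result for the lexicographic families $\OR_k=\{S:S\cap[k]\ne\emptyset\}$. In this case it is close to the argument of Bollob\'as and Thomason \cite{BT} for the existence of thresholds.

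\begin{thm}[{\cite[Section 5]{EKL}}]\label{thm:lex}
Let $0<p'<p<1$, let $k\in\mathbb N$, and let $\f\subset\pn$ be increasing. If $\mu_p(\f)\le1-(1-p)^k$, then $\mu_{p'}(\f)\le1-(1-p')^k$.
\end{thm}

\subsection{A conjecture of Kahn and Kalai}

Kahn and Kalai \cite{KK} call $\f$ \emph{$(D,p)$-optimal} if (\ref{eq:iso}) is tight up to a factor $D$, and they single out the case $D=C\log(1/p)$. The base of this logarithm only rescales $C$, and we take it to be $e$. We say that $\f$ is \emph{$C$-tight at $p$} if it is $(C\ln(1/p),p)$-optimal, that is, if
\[
pI^p[\f]\le C\mu_p(\f)\ln\big(1/\mu_p(\f)\big).
\]
Every $\f$ is $C$-tight at all sufficiently small $p$. Let $p_*$ be the largest $p\le p_c$ at which $\f$ is $C$-tight, and put
\[
w_C(\f)=p_c/p_*.
\]
An argument in \cite{KK} gives $w_C(\f)=O_C(n^{1/C})$, while the dual of the tribes family of Ben-Or and Linial \cite{BL} has $w_C(\f)=\Omega_C(\log n)$. Kahn and Kalai conjectured that the latter is the truth.

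\begin{conj}[{Kahn and Kalai \cite[Conjecture 7]{KK}}]\label{conj}
For every $C>0$, all increasing families $\f\subset\pn$ satisfy $w_C(\f)=O_C(\log n)$.
\end{conj}

This was one half of their proposed route to the expectation threshold conjecture; the other half was a description of $C$-tight families. They also remarked that the Kruskal--Katona theorem ought to decide Conjecture \ref{conj}, since $\mu_p(\f)$ depends only on the number of sets of each size in $\f$.

The structure of families that are nearly tight has since been studied in several works, including \cite{EKL,KL,KLLM}. The expectation threshold conjecture was proved by Park and Pham \cite{PP}, by a different method that does not decide Conjecture \ref{conj}. We know of no earlier improvement to either of the two bounds on $w_C$ above.

\subsection{The correct order of magnitude, and the sharp constant}

Our first result shows that Conjecture \ref{conj} is false for every $C$, and that neither of those bounds has the correct order.

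\begin{thm}\label{thm:order}
For every $C>0$, the maximum of $w_C(\f)$ over all increasing families $\f\subset\pn$ is $\Theta_C(n^{1/(C+1)})$.
\end{thm}

The relevant parameter is in fact $np_c$. When the threshold is small, we can also determine the constant. Define
\[
\kappa_C=e\Big(e^{1/C}-1-\frac1C\Big),\qquad
\theta_C=\max_{0<t\le1}\ t^C\ln\frac1{1-2^{-t}},\qquad
\lambda_C=\frac{\kappa_C}{\theta_C}.
\]
For $C\ge1$ we have $\theta_C=\ln2$; for example, $\lambda_1=e(e-2)/\ln 2$.

\begin{thm}\label{thm:sharp}
Fix $C>0$.
\begin{enumerate}
\item[(a)] Every increasing $\f\subset\pn$ satisfies $w_C(\f)=O_C\big((1+np_c)^{1/(C+1)}\big)$.
\item[(b)] If $\f_n\subset\pn$ are increasing families with $p_c\to0$ and $np_c\to\infty$, then
\[
w_C(\f_n)\le(1+o(1))(\lambda_Cnp_c)^{1/(C+1)}.
\]
\item[(c)] If $q_n\to0$ and $nq_n\to\infty$, then there are increasing families $\f_n\subset\pn$ with $p_c=(1+o(1))q_n$ and
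\[
w_C(\f_n)=(1+o(1))(\lambda_Cnp_c)^{1/(C+1)}.
\]
\end{enumerate}
\end{thm}

The idea we take from \cite{EKL} is to control the edge boundary by comparing the whole curve $p\mapsto\mu_p(\f)$ with the curves of lexicographic families. We use it in both directions. In part (b), Theorem \ref{thm:lex} bounds the curve just below $p_c$, and this is the source of $\theta_C$. For part (c) we prove a converse (Lemma \ref{lem:top}): on a bounded range of $p/p_c$, every smooth curve permitted by Theorem \ref{thm:lex} can be approximated, together with its derivative. This is done by letting a lexicographic family grow with the size of the set. The constant $\kappa_C$ comes from the other end of the range, where the extremal families run out of coordinates.

The closest earlier result to this converse that we know of is due to Ahlberg and Steif \cite{AS}. They showed that any distribution can occur as the scaling limit of a threshold window, also by using the size of the set as a control. Here we need to follow the derivative as well, over a polynomially long range of $p$, and with the least possible number of coordinates.

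\subsection{Graph properties}

The families in Theorem \ref{thm:sharp}(c) are far from symmetric, whereas the examples that motivated \cite{KK} are graph properties. Symmetry does not rescue the conjecture.

\begin{thm}\label{thm:graphs}
For every $C>0$ and all sufficiently large $v$, there is an increasing property $\f$ of graphs on $v$ vertices, invariant under isomorphism, such that $w_C(\f)\ge\frac12v^{1/(400C+8)}$.
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec:upper} fixes our notation and proves the upper bounds, parts (a) and (b) of Theorem \ref{thm:sharp}. In Section \ref{sec:lower}, we construct the families of part (c) and deduce Theorem \ref{thm:order}. Section \ref{sec:graphs} contains the proof of Theorem \ref{thm:graphs}, and Section \ref{sec:open} lists some questions that remain.

\section{Proofs of the upper bounds}\label{sec:upper}

\subsection{Notation and terminology}

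Throughout, $C>0$ is fixed. For an increasing family $\f\subset\pn$, we write
\[
g_\f(p)=\ln\frac1{\mu_p(\f)},\qquad J_\f(p)=\frac{pI^p[\f]}{\mu_p(\f)},\qquad \sigma_\f(p)=J_\f(p)-Cg_\f(p).
\]
We omit the subscript when $\f$ is clear. We call $\sigma_\f$ the \emph{surplus} of $\f$; thus $\f$ is $C$-tight at $p$ if and only if $\sigma_\f(p)\le0$. By the Margulis--Russo lemma, $J=-pg'$, and hence
\begin{equation}\label{eq:monotone}
\frac{d}{dp}\big(p^Cg(p)\big)=-p^{C-1}\sigma(p).
\end{equation}
If $X$ is drawn from $\mu_p$ conditioned on $\f$, then differentiating $\mu_p(\f)$ term by term gives
\begin{equation}\label{eq:size}
\E|X|=np+(1-p)J(p).
\end{equation}
When $\f$ is an intersection of increasing families that depend on disjoint sets of coordinates, each of $g$, $J$ and $\sigma$ is the sum of the corresponding quantities for those families.

Let $D(r\|p)=r\ln\frac rp+(1-r)\ln\frac{1-r}{1-p}$. We use the standard bounds
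\begin{equation}\label{eq:binomial}
D(r\|p)\le\frac{(r-p)^2}{p(1-p)},\qquad
\Pr[\Bin(N,p)=\ell]\ge\frac{e^{-ND(\ell/N\|p)}}{N+1}.
\end{equation}
If $\ell\in\mathbb N$, $0<r\le1/2$ and $N=\lceil\ell/r\rceil$, then $\Bin(N,r)$ has mode $\ell$ and variance at most $2\ell$. So by Chebyshev's inequality, there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:mode}
\Pr[\Bin(N,r)=\ell]\ge c_0/\sqrt\ell.
\end{equation}

\subsection{A proof of Theorem \ref{thm:sharp}(a) and (b)}

The following lemma says that a family with non-negative surplus at $p$ cannot be too small at $e^{1/C}p$.

\begin{lem}\label{lem:tangent}
Let $\f\subset\pn$ be increasing. If $\sigma(p)\ge0$ and $p':=e^{1/C}p<1$, then $g(p')\le nD(p\|p')$.
\end{lem}

\begin{proof}
Let $X$ be as in (\ref{eq:size}). By Jensen's inequality and (\ref{eq:size}),
\begin{align*}
g(p)-g(p')=\ln\E\frac{\mu_{p'}(X)}{\mu_p(X)}
&\ge\E|X|\ln\frac{p'}p+(n-\E|X|)\ln\frac{1-p'}{1-p}\\
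&=-nD(p\|p')+(1-p)J(p)\Big(\frac1C+\ln\frac{1-p}{1-p'}\Big).
\end{align*}
Since $\ln x\ge1-1/x$, we have $(1-p)\ln\frac{1-p}{1-p'}\ge p'-p\ge p/C$. The last term above is therefore at least $J(p)/C\ge g(p)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a) and (b)]
Write $w=w_C(\f)$. We may assume that $w\ge2e^{1/C}$, so that $p':=e^{1/C}p_*\le p_c/2$. We have $\sigma\ge0$ on $[p_*,p_c]$, so by (\ref{eq:monotone}) the function $p^Cg(p)$ is non-increasing there. Since $(p_c/p')^C=w^C/e$, Lemma \ref{lem:tangent} gives
\begin{equation}\label{eq:two-ends}
\frac{w^C}{e}\,t^Cg(tp_c)\le g(p')\le nD(p_*\|p')\qquad\text{whenever }p'/p_c\le t\le1.
\end{equation}

For (a), take $t=1$. We have $g(p_c)=\ln2$, and $D(p_*\|p')\le2p'=2e^{1/C}p_c/w$ by (\ref{eq:binomial}). Hence $w^{C+1}=O_C(np_c)$.

For (b), we may assume that $w\to\infty$. Let $t$ attain the maximum defining $\theta_C$, and let $k=\lceil(\ln2)/p_c\rceil$. Then $\mu_{p_c}(\f)=1/2\le1-(1-p_c)^k$, so Theorem \ref{thm:lex} yields
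\[
\mu_{tp_c}(\f)\le1-(1-tp_c)^k=1-2^{-t}+o(1).
\]
Thus $t^Cg(tp_c)\ge\theta_C-o(1)$. On the other hand, since $p_*\to0$,
\[
D(p_*\|p')=(1+o(1))\Big(e^{1/C}-1-\frac1C\Big)\frac{p_c}{w}.
\]
Substituting these into (\ref{eq:two-ends}) gives $w^{C+1}\le(1+o(1))\lambda_Cnp_c$, as required.
\end{proof}

\section{Construction of the extremal families}\label{sec:lower}

In this section we prove Theorem \ref{thm:sharp}(c). Write $q=q_n$, and parametrise the density by
\[
p(u)=qe^{-u}.
\]
A dot denotes a derivative with respect to $u$. Note that $\frac{d}{du}g(p(u))=J(p(u))$. The construction has four steps.
\begin{enumerate}
\item We choose a target $G(u)$ for $g(p(u))$. It grows just fast enough to have positive surplus and to be consistent with Theorem \ref{thm:lex}.
\item We show that nested lexicographic families can follow such a curve on any bounded range of $u$, using only $o(n)$ coordinates.
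\item We estimate the surplus of a Hamming ball.
\item We intersect the family from step (2) with many Hamming balls on disjoint sets of coordinates. These follow the target as $u\to\infty$, and one last ball uses nearly all the coordinates that remain.
\end{enumerate}

\subsection{The target curve}

For $x>0$, define
\[
\iota(x)=(e^x-1)\ln\frac1{1-e^{-x}}.
\]
Note that $\iota\le1$. For a positive $C^1$ function $\gamma$, a direct differentiation gives
\begin{equation}\label{eq:iota}
\frac{d}{du}\ln\Big(e^u\ln\frac1{1-e^{-\gamma(u)}}\Big)=1-\frac{\dot\gamma}{\iota(\gamma)}.
\end{equation}
The family $\OR_k$ with $k\sim h/q$ has measure $1-\exp(-he^{-u})+o(1)$ at $p(u)$. So the curves of these families are, in the limit, the solutions of $\dot\gamma=\iota(\gamma)$, and the limiting form of Theorem \ref{thm:lex} is the constraint $\dot\gamma\ge\iota(\gamma)$.

Fix $\epsilon\in(0,1)$, and put
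\[
\delta=\tfrac14\min\{C,1\},\qquad A=(1+\epsilon)\theta_C,\qquad B=\epsilon\theta_C.
\]

\begin{lem}\label{lem:target}
There exist $\eta\in(0,\epsilon]$, $u^*\ge0$ and a $C^1$ function $G:[-\eta,\infty)\to(0,\infty)$ such that $G(0)=\ln2$, $\dot G>\max\{CG,\iota(G)\}$ everywhere, and
\[
G(u)=Ae^{Cu}-Be^{(C-\delta)u}\qquad\text{for all }u\ge u^*.
\]
\end{lem}

\begin{proof}
The function $\chi(m)=\frac1m\ln\frac1{1-m}=\sum_{j\ge0}m^j/(j+1)$ is increasing on $(0,1)$, and $\iota(x)/x=\chi(e^{-x})/\chi(1-e^{-x})$. Hence $\iota(x)/x$ is strictly decreasing. It equals $1$ at $x=\ln2$, and it tends to $0$ as $x\to\infty$.

Let $\Gamma(u)=-\ln(1-2^{-e^{-u}})$. Then $\Gamma(0)=\ln2$, and $\dot\Gamma=\iota(\Gamma)$ by (\ref{eq:iota}). Let $u^*$ be the least $u\ge0$ with $\iota(\Gamma(u))\le C\Gamma(u)$. The function $e^{-Cu}\Gamma(u)$ increases on $[0,u^*]$ and decreases afterwards, so its value at $u^*$ is $\theta_C$. (If $C\ge1$, then $u^*=0$ and $\theta_C=\ln2$.)

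Define $G_0=\Gamma$ on $[0,u^*]$ and $G_0(u)=\theta_Ce^{Cu}$ for $u\ge u^*$. Then $G_0$ is $C^1$ on $[0,\infty)$, and $\dot G_0/G_0=\max\{C,\iota(G_0)/G_0\}$. For $u\ge0$, let
\[
G(u)=(1+\epsilon-\epsilon e^{-\delta u})G_0(u).
\]
We have $\dot G/G>\dot G_0/G_0$. Also $G\ge G_0$, so $\iota(G)/G\le\iota(G_0)/G_0$. Thus $G$ has the required properties on $[0,\infty)$. Extend it linearly to the left; the strict inequalities persist on some interval $[-\eta,0]$.
\end{proof}

We write $S=\dot G-CG$ for the surplus of the target. It is positive and continuous, and
\begin{equation}\label{eq:slack}
S(u)=B\delta e^{(C-\delta)u}\qquad\text{for }u\ge u^*.
\end{equation}

\subsection{Nested lexicographic families can follow any admissible curve}

\begin{lem}\label{lem:top}
Let $\gamma:[-\eta,\infty)\to(0,\infty)$ be a $C^1$ function with $\dot\gamma\ge\iota(\gamma)$, and let $U>0$. There are increasing families $\tf=\tf_n$, depending on $o(n)$ coordinates, such that
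\[
g_\tf(p(u))\to\gamma(u),\qquad J_\tf(p(u))\to\dot\gamma(u)
\]
uniformly on $[-\eta,U]$, and such that $g_\tf(p(u))\le\gamma(U)+u-U+2$ for all $u\ge U$.
\end{lem}

\begin{proof}
Write $t=e^{-u}$, and define $h$ on $[e^{-U},e^\eta]$ by
\[
1-e^{-th(t)}=e^{-\gamma(u)}.
\]
By (\ref{eq:iota}), $h$ is a positive, non-decreasing $C^1$ function of $t$. Extend it to a non-decreasing $C^1$ function on $[0,\infty)$ that is eventually constant and satisfies $h(0)\ge\frac12h(e^{-U})$. Then $h(0)\ge\frac12e^{U-\gamma(U)}$.

Let $b=\lceil q^{-1}\min\{nq,1/q\}^{1/2}\rceil$, so that $bq\to\infty$, $bq^2\to0$ and $b=o(n)$. Put
\[
k(j)=\big\lceil q^{-1}h(j/(bq))\big\rceil.
\]
Take an ordered set $P$ of $k(b)=O(1/q)=o(n)$ coordinates, and a disjoint set $Q$ of $b$ coordinates. Let $\tf$ consist of the sets $X$ that meet the first $k(|X\cap Q|)$ elements of $P$. Since $k$ is non-decreasing, $\tf$ is increasing.

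Let $p=tq$, $Y\sim\Bin(b,p)$ and $Y'\sim\Bin(b-1,p)$. Then $\mu_p(\tf)=\E[1-(1-p)^{k(Y)}]$, and differentiating gives
\[
pI^p[\tf]=\E\big[pk(Y)(1-p)^{k(Y)-1}\big]+bp\,\E\big[(1-p)^{k(Y')}-(1-p)^{k(Y'+1)}\big].
\]
The following limits are uniform for $t\in[e^{-U},e^\eta]$. As $bq\to\infty$, both $Y/(bq)$ and $Y'/(bq)$ tend to $t$ in probability. Hence $pk(Y)$ and $pk(Y')$ are bounded and tend to $th(t)$ in probability. By the mean value theorem,
\[
bp^2\big(k(j+1)-k(j)\big)=t^2h'(\zeta)+O(bq^2)
\]
for some $\zeta\in[j/(bq),(j+1)/(bq)]$. In particular, $p(k(j+1)-k(j))\to0$ uniformly in $j$. Since $h'$ is bounded and uniformly continuous, we obtain
\[
\mu_p(\tf)\to1-e^{-th(t)},\qquad pI^p[\tf]\to\big(th(t)+t^2h'(t)\big)e^{-th(t)}=t\frac d{dt}\big(1-e^{-th(t)}\big).
\]
These are the two required limits.

Finally, $\tf$ contains every set that meets the first $k(0)$ elements of $P$. So for $u\ge U$,
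\[
\mu_{p(u)}(\tf)\ge1-\exp\big(-\tfrac12e^{U-\gamma(U)-u}\big)\ge\tfrac14e^{U-\gamma(U)-u},
\]
which gives the last assertion.
\end{proof}

\subsection{The surplus of a Hamming ball}

For $y\ge0$, define
\[
\omega(y)=y-1+e^{-y},\qquad \xi(y)=\omega'(y)-C\omega(y)=(C+1)(1-e^{-y})-Cy,
\]
and put $\omega(y)=\xi(y)=0$ for $y<0$. For $\ell\in\mathbb N$ and $0<r\le1/2$, let $\ball(\ell,r)$ be the family of sets of size at least $\ell$ in a ground set of size $\lceil\ell/r\rceil$.

\begin{lem}\label{lem:ball}
There exists $M=M(C)\ge2$ such that the following holds. Let $\ball=\ball(\ell,r)$ with $\ell\ge M$, and let $p=re^{-y}<1$.
\begin{enumerate}
\item If $y\le0$, then $\sigma_\ball(p)\ge0$.
\item If $y>0$, then $\sigma_\ball(p)\ge\ell\xi(y)-C\ell r-M\ln\ell$.
\item If $y\le-1$, then $g_\ball(p)\le2e^{-\ell/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=\lceil\ell/r\rceil$ and $\beta(p)=\Pr[\Bin(N,p)=\ell]$. A set in $\ball$ has $\ell$ pivotal elements if it has size $\ell$, and none otherwise, so
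\begin{equation}\label{eq:ball-J}
J_\ball(p)=\ell\beta(p)/\mu_p(\ball).
\end{equation}

(1) The ratio $\Pr[\Bin(N,p)<\ell]/\beta(p)$ decreases with $p$. By (\ref{eq:mode}), it is at most $\sqrt\ell/c_0$ for $p\ge r$. Since $g_\ball(p)\le(1-\mu_p(\ball))/\mu_p(\ball)$, it follows that $J_\ball(p)\ge c_0\sqrt\ell\,g_\ball(p)$. This suffices if $M\ge(C/c_0)^2$.

(2) Every set in $\ball$ has size at least $\ell$, and $Np\le\ell e^{-y}+1$. So (\ref{eq:size}) gives $J_\ball(p)\ge\ell\omega'(y)-1$. Moreover,
\[
\ln\frac{\beta(p)}{\beta(r)}=-\ell y+(N-\ell)\ln\frac{1-p}{1-r}\ge-\ell y+(N-\ell)(r-p)\ge-\ell\omega(y)-\ell r.
\]
By (\ref{eq:mode}), $g_\ball(p)\le\ell\omega(y)+\ell r+\ln(\sqrt\ell/c_0)$. The two bounds give (2).

(3) Here $Np\ge e\ell$, so a Chernoff bound gives $1-\mu_p(\ball)\le e^{-\ell/2}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sharp}(c) and \ref{thm:order}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
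Let $\epsilon$, $\eta$ and $G$ be as above. We choose a large constant $u_0>u^*$, then a large constant $U>u_0$, and then let $n\to\infty$. The constants implicit in $O(\cdot)$ depend only on $C$ and $\epsilon$.

\medskip\noindent\emph{Splitting the target.}
Let $L(u)=0$ for $u<u_0$, and
\[
L(u)=\ddot G(u)+\dot G(u)-1\qquad\text{for }u\ge u_0.
\]
If $u_0$ is large, then $\dot G(u_0)\ge1$, and for $u\ge u_0$ we have
\begin{equation}\label{eq:L}
0<L(u)\le AC(C+1)e^{Cu},\qquad 0<\dot L(u)\le AC^2(C+1)e^{Cu}.
\end{equation}
We may choose $u_0$ so that $L(u_0)=i_0^2$ for an integer $i_0\ge M$. Define
\[
H(u)=\int\omega(u-z)\,dL(z),\qquad \gamma=G-H,
\]
where the Stieltjes integral includes the jump of $L$ at $u_0$. The Hamming balls will account for $H$, and Lemma \ref{lem:top} for $\gamma$.

The function $H$ is $C^1$, and it vanishes for $u\le u_0$. Since $\omega''+\omega'=1$ on $(0,\infty)$, we have $\ddot H+\dot H=L$, and so $\ddot\gamma+\dot\gamma=1$, for $u>u_0$. Hence
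\begin{equation}\label{eq:gamma}
\dot\gamma(u)=1+(\dot G(u_0)-1)e^{-(u-u_0)}\in[1,\dot G(u_0)]\qquad\text{for }u\ge u_0.
\end{equation}
As $\iota\le1$, the function $\gamma$ satisfies the hypothesis of Lemma \ref{lem:top}. Let $\tf$ be the family given by that lemma, with $U$ chosen so that $S(U)\ge4(\dot G(u_0)+2C)$.

\begin{claim}\label{claim:T}
For all large $n$ and all $u\ge-\eta$, we have
\[
\sigma_\tf(p(u))\ge\dot\gamma(u)-C\gamma(u)-\tfrac14S(u).
\]
\end{claim}

\begin{proof}
On $[-\eta,U]$, this follows from the uniform convergence in Lemma \ref{lem:top}. For $u\ge U$, that lemma and (\ref{eq:gamma}) give $g_\tf(p(u))\le\gamma(u)+2$. As $J_\tf\ge0$, we get $\sigma_\tf(p(u))\ge\dot\gamma(u)-C\gamma(u)-\dot G(u_0)-2C$. The claim follows, since $S(u)\ge S(U)$ by (\ref{eq:slack}).
\end{proof}

\medskip\noindent\emph{The balls.}
Put $a=1-(1+1/C)e^{-1/C}$. Then $0<a\le1/(2C^2)$ and $\kappa_C=e^{1+1/C}a$. Define $V=V(n)$ and $Z=Z(n)$ by
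\begin{equation}\label{eq:V}
Ae^{(C+1)V}=(1-\epsilon)anq,\qquad Z=Ae^{CV}.
\end{equation}
Both tend to infinity. For $i\ge i_0$, define $z_i\ge u_0$ by $L(z_i)=i^2$. Put $\ell_{i_0}=i_0^2$, and $\ell_i=2i-1$ for $i>i_0$. Thus $\ell_i$ is the mass that $dL$ gives to $(z_{i-1},z_i]$, or to $\{u_0\}$ if $i=i_0$. We use the balls
\[
\ball(\ell_i,p(z_i))\quad\text{for all $i$ with }z_i\le V,
\]
together with one last ball
\[
\ball(\ell^*,p(V)),\qquad \ell^*=\lceil(1/a-C^2)Z\rceil.
\]

We first count coordinates. Since $z_i-z_{i-1}\to0$, (\ref{eq:L}) gives
\[
\sum_{z_i\le V}\ell_ie^{z_i}\le(1+o(1))C^2Ze^V.
\]
There are $O(\sqrt Z)$ balls, so rounding is negligible. In total, the balls use at most $(1+o(1))Ze^V/(aq)=(1-\epsilon+o(1))n$ coordinates. For large $n$, we can therefore place $\tf$ and all the balls on disjoint subsets of $[n]$. Let $\f\subset\pn$ be their intersection.

\begin{claim}\label{claim:balls}
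Suppose that $u_0$ is sufficiently large. For all large $n$ and all $u\in[-\eta,V+1/C]$, the total surplus of the balls at $p(u)$ is at least
\[
\dot H(u)-CH(u)-\tfrac14S(u).
\]
\end{claim}

\begin{proof}
For $u\le u_0$, this follows from Lemma \ref{lem:ball}(1). So let $u>u_0$. We apply Lemma \ref{lem:ball}(2) to the balls with $z_i<u$, and to the last ball if $V<u$. We apply Lemma \ref{lem:ball}(1) to the others.

There are $O(e^{Cu/2})$ balls of the first kind, and each has $\ln\ell=O(u)$. The sum of $\ell r$ over these balls is at most
\[
q\int_{[u_0,u]}e^{-\delta z}\,dL(z)+O(qe^{(C-\delta)u})=O(qe^{(C-\delta)u}),
\]
where the second term accounts for the last ball. Hence the total surplus is at least
\begin{equation}\label{eq:sum}
\sum_{z_i\le V}\ell_i\xi(u-z_i)+\ell^*\xi(u-V)-O(ue^{Cu/2})-O(qe^{(C-\delta)u}).
\end{equation}

Let $L_V(z)=L(\min\{z,V\})$, and let $\tilde L(z)$ be the sum of the $\ell_i$ with $z_i\le\min\{z,V\}$. Then $0\le L_V-\tilde L\le3\sqrt{L}$. Since $\xi(0)=0$ and $|\xi'|\le C+1$, integration by parts gives
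\begin{align*}
\Big|\sum_{z_i\le V}\ell_i\xi(u-z_i)-\int\xi(u-z)\,dL_V(z)\Big|
&\le(C+1)\int_{u_0}^u3\sqrt{L(z)}\,dz\\
&=O(e^{Cu/2}).
\end{align*}
By (\ref{eq:slack}), and since $\delta\le C/4$ and $q\to0$, these error terms total at most $S(u)/4$ when $u_0$ and $n$ are large. Also, $\dot H(u)-CH(u)=\int\xi(u-z)\,dL(z)$. It therefore remains to show that
\begin{equation}\label{eq:last}
\int\xi(u-z)\,dL_V(z)+\ell^*\xi(u-V)\ge\int\xi(u-z)\,dL(z).
\end{equation}

For $u\le V$, the two sides are equal. Let $u=V+y$ with $0<y\le1/C$. The function $\xi$ is concave on $[0,\infty)$, with $\xi(0)=0$ and $\xi(1/C)=Ca$. Hence
\begin{equation}\label{eq:chord}
\xi(x)\ge C^2ax\ge0\qquad\text{for }0\le x\le1/C.
\end{equation}
By (\ref{eq:L}), the difference between the two integrals in (\ref{eq:last}) is
\[
\int_V^u\xi(u-z)\dot L(z)\,dz\le ZC^2(C+1)\int_0^y\xi(y-x)e^{Cx}\,dx=ZC^2\big(y-\xi(y)\big).
\]
By (\ref{eq:chord}), this is at most $(1/a-C^2)Z\xi(y)\le\ell^*\xi(y)$. This proves (\ref{eq:last}).
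\end{proof}

\medskip\noindent\emph{Conclusion.}
Adding Claims \ref{claim:T} and \ref{claim:balls}, we obtain
\begin{equation}\label{eq:positive}
\sigma_\f(p(u))\ge\tfrac12S(u)>0\qquad\text{for all }u\in[-\eta,V+1/C].
\end{equation}

Next we locate the threshold. We have $G(-\eta)<\ln2<G(\eta)$, and $\gamma=G$ on $[-\eta,\eta]$. By Lemma \ref{lem:ball}(3), the balls contribute at most $\sum_{i\ge i_0}2e^{-\ell_i/2}+o(1)$ to $g_\f(p(-\eta))$. If $u_0$ is large, this is less than $\frac12(\ln2-G(-\eta))$. So for large $n$,
\[
g_\f(p(-\eta))<\ln2<g_\tf(p(\eta))\le g_\f(p(\eta)),
\]
and therefore $qe^{-\eta}<p_c(\f)<qe^\eta$.

It now follows from (\ref{eq:positive}) that $p_*<p(V+1/C)$, so $w_C(\f)\ge e^{-\epsilon}e^{V+1/C}$. By (\ref{eq:V}),
\[
e^{(C+1)(V+1/C)}=\frac{(1-\epsilon)e^{1+1/C}a}{A}\,nq=\frac{1-\epsilon}{1+\epsilon}\,\lambda_Cnq.
\]
Letting $\epsilon\to0$ sufficiently slowly with $n$, we obtain families with $p_c=(1+o(1))q$ and $w_C\ge(1-o(1))(\lambda_Cnp_c)^{1/(C+1)}$. The reverse inequality is part (b).
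\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The upper bound follows from Theorem \ref{thm:sharp}(a). Let $W(n)\ge1$ be the maximum in question, and put $\rho_n=W(n)^{C+1}/n$. Suppose for a contradiction that $\rho_n\to0$ along a subsequence. Take $q_n=\sqrt{\rho_n}$ on this subsequence, and $q_n=n^{-1/2}$ elsewhere. Then $q_n\to0$ and $nq_n\ge\sqrt n$. Theorem \ref{thm:sharp}(c) gives $\rho_n\ge(\lambda_C-o(1))\sqrt{\rho_n}$ along the subsequence, which is impossible.
\end{proof}

\section{Graph properties -- Proof of Theorem \ref{thm:graphs}}\label{sec:graphs}

As in Lemma \ref{lem:top}, we use a nested sequence of families indexed by the size of the set. Cliques take the place of lexicographic families.

Let $N=\binom v2$, $\ell_0=\lfloor N/4\rfloor$ and $\alpha=100C+2$. For real $x\in(0,\ell_0]$, put
\[
k(x)=v^{3/2}(\ell_0/x)^\alpha.
\]
For $1\le\ell<\ell_0$, let $t(\ell)$ be the least positive integer $t$ with $\binom t2\ge k(\ell)$, and write $e(\ell)=\binom{t(\ell)}2$. Let $\f$ consist of the graphs with at least $\ell_0$ edges, together with the graphs that have $\ell$ edges, for some $1\le\ell<\ell_0$, and contain a clique on $t(\ell)$ vertices. Since $t$ is non-increasing, $\f$ is an increasing graph property. We will show that for large $v$,
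\begin{equation}\label{eq:graph-goal}
\sigma_\f(p)>0\qquad\text{whenever }\ \ell_0v^{-1/(4\alpha)}\le Np\le\ell_0.
\end{equation}

Fix such a $p$, and put
\[
s=Np,\qquad k=k(s),\qquad \Lambda=\ln(1/p),\qquad d=3Ck\Lambda.
\]
All asymptotic estimates below are as $v\to\infty$, uniformly in $p$. We have $v^{3/2}\le k\le v^{7/4}$, $s=\Omega(v^{15/8})$ and $1\le\Lambda\le\ln v$. Consequently,
\begin{equation}\label{eq:scales}
d=o(s),\qquad d^2/s\ge9C^2v^{1/4}\sqrt k.
\end{equation}

Let $a(\ell)$ be the proportion of graphs with $\ell$ edges that lie in $\f$. It is non-decreasing in $\ell$, because $\f$ is increasing. Suppose that $\ell<\ell_0$ and $\ell=(1+o(1))s$. Then $t(\ell)=O(\sqrt k)$ and $e(\ell)=k(\ell)+O(\sqrt k)$. A single clique gives a lower bound on $a(\ell)$, and a union bound gives an upper bound:
\begin{equation}\label{eq:clique}
\prod_{i=0}^{e(\ell)-1}\frac{\ell-i}{N-i}\le a(\ell)\le v^{t(\ell)}\prod_{i=0}^{e(\ell)-1}\frac{\ell-i}{N-i}.
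\end{equation}
Each factor is $(1+o(1))p$, so
\begin{equation}\label{eq:a}
\ln(1/a(\ell))=(1+o(1))k\Lambda.
\end{equation}
We split into two cases.

\medskip\noindent\emph{Case (a): $s+2d+2<\ell_0$.}
Let $\ell_1=\lceil s+d\rceil$ and $\ell_2=\lceil s+2d\rceil$. Then
\[
e(\ell_1)-e(\ell_2)=(1+o(1))\alpha kd/s+O(\sqrt k).
\]
By (\ref{eq:clique}) and (\ref{eq:scales}), for large $v$,
\[
\ln\frac{a(\ell_2)}{a(\ell_1)}\ge\big(e(\ell_1)-e(\ell_2)\big)\ln\frac N{\ell_1}-t(\ell_1)\ln v=(1-o(1))\frac{\alpha}{3C}\cdot\frac{d^2}s\ge\frac{30d^2}s.
\]
By (\ref{eq:binomial}), we have $\Pr[\Bin(N,p)=\ell_2]\ge e^{-6d^2/s}$. Hence
\[
\mu_p(\f)\ge a(\ell_2)e^{-6d^2/s}\ge N^2a(\ell_1).
\]
The graphs in $\f$ with at most $\ell_1$ edges have measure at most $a(\ell_1)\le\mu_p(\f)/N^2$. So conditioned on $\f$, the expected number of edges is at least $s+d-1$, and (\ref{eq:size}) gives $J_\f(p)\ge3Ck\Lambda-1$. On the other hand, by (\ref{eq:a}),
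\[
g_\f(p)\le\ln(1/a(\ell_2))+6d^2/s=(1+o(1))k\Lambda.
\]
Thus $\sigma_\f(p)>0$.

\medskip\noindent\emph{Case (b): $\ell_0-s\le2d+2$.}
Let $\ball\subset\f$ be the family of graphs with at least $\ell_0$ edges. By (\ref{eq:binomial}),
\begin{equation}\label{eq:gB}
g_\f(p)\le g_\ball(p)\le\frac{2(\ell_0-s)^2}s+\ln(N+1)=o(\ell_0-s)+O(\ln v).
\end{equation}
This is $o(k\Lambda)$, so (\ref{eq:a}) gives $\mu_p(\f\setminus\ball)\le a(\ell_0-1)\le\mu_p(\f)/N^2$. It follows from (\ref{eq:size}) that $J_\f(p)\ge J_\ball(p)-2$, and also that $J_\ball(p)\ge\ell_0-s$.

The ratio $\Pr[\Bin(N,p)=\ell_0]/\mu_p(\ball)$ decreases with $p$, and $p\le\ell_0/N$. So (\ref{eq:ball-J}) and (\ref{eq:mode}) give $J_\ball(p)\ge c_0\sqrt{\ell_0}$ as well. Comparing with (\ref{eq:gB}), we see that $g_\f(p)=o(J_\f(p))$. Again $\sigma_\f(p)>0$, and this proves (\ref{eq:graph-goal}).

\medskip
Finally, $\ell_0$ is a median of $\Bin(N,\ell_0/N)$, so $Np_c\le\ell_0$. If $Np=\ell_0/2$, then $\mu_p(\f)\le a(\ell_0-1)+\mu_p(\ball)=o(1)$, so $Np_c\ge\ell_0/2$. Together with (\ref{eq:graph-goal}), this gives $w_C(\f)\ge\frac12v^{1/(4\alpha)}$, completing the proof of Theorem \ref{thm:graphs}.\qed

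\section{Open Problems}\label{sec:open}

Theorem \ref{thm:sharp} gives the sharp constant when $p_c\to0$, but the maximum in Theorem \ref{thm:order} is attained with $p_c$ bounded away from $0$. We have not determined the constant in that range. We expect it to involve the full family of lexicographic curves from \cite{EKL}, and not only those of the families $\OR_k$.

We made no attempt to optimise the exponent in Theorem \ref{thm:graphs}. It would be interesting to know whether graph properties, or families invariant under a transitive group, can have $w_C(\f)=n^{1/(C+1)-o(1)}$, where $n$ is the number of coordinates.

Finally, the starting point of \cite{KK} was the property of containing a copy of a given graph $H$, where $H$ may grow with the number of vertices. Our examples are not of this form, and we do not know whether Conjecture \ref{conj} holds for such properties.

\end{document}
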